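\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Oo}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Newton-Okounkov Bodies of Hilbert Schemes of Points by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Cavey's formula for the Newton-Okounkov body of the Hilbert scheme of points on $\C^2$, and of his upper bound for smooth projective toric surfaces. One averaging identity for the floor function replaces the inductive decomposition of lattice points in the original proof. Haiman's Polygraph Theorem is not used.
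\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex surface, and let $X^{[n]}$ be the Hilbert scheme of its subschemes of length $n$. Fogarty \cite{Fo1} showed that $X^{[n]}$ is a smooth variety of dimension $2n$. When $X$ is toric, sections of line bundles on $X^{[n]}$ can be written as polynomials in $x_1,\dots,x_n,y_1,\dots,y_n$. This paper gives a simpler proof of two theorems of Cavey \cite{Ca1} on the trailing terms of these polynomials.

For a nonzero polynomial $f$, let $\nu(f)$ be the lexicographically least vector $(a,b)=(a_1,\dots,a_n,b_1,\dots,b_n)$ such that $\x^a\y^b=\prod_j x_j^{a_j}y_j^{b_j}$ occurs in $f$. The Newton-Okounkov body \cite{KK,LM} of a line bundle $\mathcal L$ with respect to this valuation is
\[ \Delta(\mathcal L)=\overline{\conv}\left\{\nu(f)/m \;\middle|\; m\geq 1,\ 0\neq f\in H^0(X^{[n]},\mathcal L^{\otimes m})\right\}\subseteq\R^{2n}. \]

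The first theorem concerns the line bundle $\Oo(1)$ on $(\C^2)^{[n]}$ whose sections are the alternating polynomials. Put
\[ \Lambda=\{(a,b)\in\Z_{\geq0}^{2n} \mid (a_1,b_1)<\cdots<(a_n,b_n)\text{ lexicographically}\}. \]

\begin{theorem}[Cavey]\label{plane}
The body $\Delta(\Oo(1))$ and the closed convex hull of $\Lambda$ are both equal to the polyhedron
\[ Q=\left\{(a,b)\in\R^{2n}\;\middle|\;
\begin{array}{l}
0\leq a_1\leq\cdots\leq a_n,\\
b_j\geq (j-i)(1-a_j)+a_i+\cdots+a_{j-1}\\
\text{for all }1\leq i\leq j\leq n
\end{array}\right\}. \]
\end{theorem}

The proof is in Section \ref{planesection}. For the second theorem, let $D$ be a torus invariant divisor on a smooth projective toric surface $X$. In the coordinates of Section \ref{toric}, its Newton polygon has the form
\begin{equation}\label{polygon}
P_D=\{(\alpha,\beta)\in\R^2\mid 0\leq \alpha\leq c,\ \ell(\alpha)\leq \beta\leq u(\alpha)\}.
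\end{equation}
Let $D_n$ be the induced divisor on $X^{[n]}$, and let $E=-\frac12B$, where $B$ is the divisor of nonreduced subschemes.

\begin{theorem}[Cavey]\label{projective}
For every $r\in\Z$,
\[ \Delta(D_n+rE)\subseteq\left\{(a,b)\;\middle|\;
\begin{array}{l}
0\leq a_1\leq\cdots\leq a_n\leq c,\\
b_j\geq \ell(a_j)+(j-i)(r-a_j)+a_i+\cdots+a_{j-1},\\
b_j\leq u(a_j)-(k-j)(r+a_j)+a_{j+1}+\cdots+a_k\\
\text{for all }1\leq i\leq j\leq k\leq n
\end{array}\right\}. \]
\end{theorem}

We deduce this in Section \ref{projsection} from the estimate used for $\C^2$.

The proof of Theorem \ref{plane} in \cite{Ca1} has three main steps. It first shows that sections vanish to high order along the diagonals, using a consequence of the Polygraph Theorem \cite[Corollary 3.8.3]{Ha2}. It then obtains inequalities on $\nu(f)$ from a divisibility property of one coefficient of $f$. Finally, it writes every admissible lattice point in degree $r$ as a sum of $r$ elements of $\Lambda$, by two reductions and an induction on $n$ with a strengthened hypothesis. The result is applied to Verlinde series in \cite{Ca2}. Cavey, Gorsky, Oblomkov and Turner \cite{CGOT} extend it to nested Hilbert schemes, again starting from Haiman's theorem.

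Our main simplification is in the last step. Given real numbers $0\leq a_1\leq\cdots\leq a_n$, add the same $t\in[0,1)$ to each, round down, and stack the points that land in the same column. This gives an element of $\Lambda$, and its average over $t$ is the lowest point of $Q$ above $a$ (Lemma \ref{round}). So the body can be found without determining the graded semigroup. For the first step, we read the order of vanishing directly from one affine chart. In the second step we keep Cavey's divisibility statement and its consequence \cite[Lemma 3.4 and Proposition 3.5]{Ca1}, and prove them by counting degrees. The only outside result in the proof of Theorem \ref{plane} is Haiman's earlier description of $(\C^2)^{[n]}$ as a $\Proj$, which is what defines $\Oo(1)$ and $\nu$.

Rounding with a common shift is a classical device. It underlies Hermite's identity $\sum_{k=0}^{r-1}\lfloor z+k/r\rfloor=\lfloor rz\rfloor$ and the triangulation of $\R^n$ by alcoves (see \cite{LP}). A related splitting of coweights is used to find generators for Coulomb branches \cite{We}, a setting in which $(\C^2)^{[n]}$ and $\Oo(1)$ also arise \cite{BFN}. What we add is the observation that rounding the $a$-coordinates also produces Cavey's bounds on the $b$-coordinates.

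\medskip
\textit{Conventions:} We work over $\C$ and fix $n\geq2$. For $z\in\R$ we write $z_+=\max(z,0)$ and $\{z\}=z-\lfloor z\rfloor$.

\section{Background}

\subsection{An Algebraic Model of $(\C^2)^{[n]}$}

The group $S_n$ acts on $\C[\x,\y]$ by permuting the pairs $(x_i,y_i)$. Write $A^0$ for the invariants, $A^1$ for the alternating polynomials, and $A^r$ for the span of the products of $r\geq1$ elements of $A^1$. Let $S=\bigoplus_{r\geq0}A^r$.

\begin{theorem}[{Haiman \cite[Proposition 2.6]{Ha1}}]\label{haiman}
There is an isomorphism $(\C^2)^{[n]}\simeq\Proj S$ which identifies the Hilbert-Chow morphism with $\Proj S\to\Spec A^0$.
\end{theorem}

Let $\Oo(r)$ denote the twisting sheaves of $\Proj S$. The charts $d\neq0$, for nonzero $d\in A^1$, cover $\Proj S$. By definition, the sections of $\Oo(r)$ on such a chart are the fractions $h/d^N$ with $h\in A^{N+r}$. Thus, for any $r\in\Z$, a global section of $\Oo(r)$ is a rational function $f\in\C(\x,\y)$ such that
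\begin{equation}\label{sections}
d^Nf\in A^{N+r}\quad\text{for each }d\in A^1\text{ and all sufficiently large }N.
\end{equation}
In particular, $A^r\subseteq H^0(\Oo(r))$ for $r\geq0$.

For a nonzero polynomial $f$ and $i<j$, substitute
\begin{equation}\label{subst}
x_j=x_i+\xi,\qquad y_j=y_i+\eta,
\end{equation}
and let $\ord_{ij}f$ be the least total degree in $\xi,\eta$ of a term of the result. Equivalently, it is the largest $r$ with $f\in(x_j-x_i,y_j-y_i)^r$. This order is additive on products. It is zero on monomials and at least one on alternating polynomials.

\begin{lemma}\label{order}
A nonzero global section $f$ of $\Oo(r)$ is a polynomial. It satisfies $wf=\sgn(w)^rf$ for all $w\in S_n$, and $\ord_{ij}f\geq r$ for all $i<j$.
\end{lemma}

\begin{proof}
Apply \eqref{sections} to the Vandermonde determinants $\delta(\x)=\prod_{i<j}(x_j-x_i)$ and $\delta(\y)$. They are coprime, so $f$ is a polynomial. The group $S_n$ acts on $\delta(\x)^Nf\in A^{N+r}$ by $\sgn^{N+r}$, so it acts on $f$ by $\sgn^r$. Finally $\ord_{ij}\delta(\x)=1$, so
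\[ N+\ord_{ij}f=\ord_{ij}\left(\delta(\x)^Nf\right)\geq N+r. \qedhere \]
\end{proof}

\subsection{Toric Surfaces and Their Hilbert Schemes}\label{toric}

This material is needed only in Section \ref{projsection}; see \cite{Fu} for the toric facts. Let $X$ be a smooth projective toric surface, with invariant curves $C_1,\dots,C_e$ and corresponding primitive ray generators $v_1,\dots,v_e$. Choose coordinates in which $v_1=(1,0)$ and $v_2=(0,1)$ span a cone of the fan. This cone gives a chart $\C^2\subseteq X$ with coordinates $x,y$.

Every divisor class contains exactly one $D=\sum d_iC_i$ with $d_1=d_2=0$, and as in \cite{Ca1} we use this representative. The space $H^0(X,\Oo(D))$ is spanned by the monomials whose exponents lie in
\[ P_D=\{z\in\R^2\mid \langle z,v_i\rangle\geq-d_i\text{ for all }i\}. \]
Solving these inequalities for the second coordinate gives \eqref{polygon}, with $\ell$ a maximum and $u$ a minimum of finitely many affine functions.

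The divisor $\sum_j\pi_j^*D$ on $X^n$ descends to $X^n/S_n$, and $D_n$ is the pullback of the descended divisor to $X^{[n]}$. Every divisor class on $X^{[n]}$ has the form $D_n+rE$ \cite{Fo2}. On the open set $(\C^2)^{[n]}$, the divisor $D_n$ is zero and $\Oo(E)$ is $\Oo(1)$. Restriction therefore identifies each section of $\Oo(D_n+rE)$ with a section of $\Oo(r)$, and this defines its valuation.

\section{The Hilbert Scheme of Points on $\C^2$}\label{planesection}

We begin by writing the inequalities of both theorems more compactly.

\begin{definition}
For real numbers $r$ and $a_1\leq\cdots\leq a_n$, set
\[ L_j(a,r)=\sum_{i<j}(r-a_j+a_i)_+,\qquad U_j(a,r)=\sum_{k>j}(r-a_k+a_j)_+, \]
and let $L=(L_1,\dots,L_n)$.
\end{definition}

These functions are positively homogeneous in $(a,r)$. In each sum, the expression in parentheses weakly decreases as the index moves away from $j$. The sum of the positive terms is therefore the largest partial sum:
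\begin{equation}\label{max}
\begin{aligned}
L_j(a,r)&=\max_{i\leq j}\,\bigl((j-i)(r-a_j)+a_i+\cdots+a_{j-1}\bigr),\\
U_j(a,r)&=\max_{k\geq j}\,\bigl((k-j)(r+a_j)-a_{j+1}-\cdots-a_k\bigr).
\end{aligned}
\end{equation}
So $Q$ is defined by $0\leq a_1\leq\cdots\leq a_n$ and $b_j\geq L_j(a,1)$ for all $j$.

\subsection{Valuations of Sections}

Fix $r\in\Z$ and a nonzero section $f$ of $\Oo(r)$. Let $\nu(f)=(p,q)$, and let $g\in\C[\y]$ be the coefficient of $\x^p$ in $f$. The trailing monomial of $g$ is $\y^q$.

\begin{lemma}\label{divide}
For $i<j$ we have $p_i\leq p_j$, and $(y_j-y_i)^{(r-p_j+p_i)_+}$ divides $g$.
\end{lemma}

\begin{proof}
Grade $\C[\x,\y]$ by the total degree in $x_i,x_j$ together with the degree in each of the other $x_k$. Let $F$ be the homogeneous component of $f$ containing $\x^pg$. The ideal $(x_j-x_i,y_j-y_i)$ is homogeneous, and the transposition $(i\,j)$ preserves the grading. By Lemma \ref{order}, then, $\ord_{ij}F\geq r$ and $(i\,j)F=\pm F$.

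Since $p$ is lexicographically least, $x_i^{p_i}$ divides $F$. By symmetry $x_j^{p_i}$ does too. Hence $p_i\leq p_j$, and
\[ F=G\cdot(x_ix_j)^{p_i}\prod_{k\neq i,j}x_k^{p_k}, \]
where $G$ is a form of degree $p_j-p_i$ in $x_i,x_j$ with coefficients in $\C[\y]$. One of these coefficients is $g$, and $\ord_{ij}G=\ord_{ij}F\geq r$. After the substitution \eqref{subst}, every term of $G$ has degree at most $p_j-p_i$ in $\xi$, and so has degree at least $r-p_j+p_i$ in $\eta$. Thus the stated power of $y_j-y_i$ divides $G$, and hence $g$.
\end{proof}

\begin{proposition}\label{spread}
For each $j$, the lowest exponent of $y_j$ in $g$ is at most $q_j-L_j(p,r)$, and the highest is at least $q_j+U_j(p,r)$. In particular, $q_j\geq L_j(p,r)$.
\end{proposition}

\begin{proof}
The factors in Lemma \ref{divide} are pairwise coprime, so
\begin{equation}\label{factor}
g=h\,\Pi,\qquad\text{where }\ \Pi=\prod_{i<k}(y_k-y_i)^{(r-p_k+p_i)_+}
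\end{equation}
and $h\in\C[\y]$. For $i<k$ the trailing term of $y_k-y_i$ is $y_k$. The trailing exponent of $h$ is therefore $q-L(p,r)$, so $y_j$ occurs in $h$ with exponent $q_j-L_j(p,r)$. As a polynomial in $y_j$, the product $\Pi$ has lowest exponent $0$ and highest exponent $L_j(p,r)+U_j(p,r)$. Lowest and highest exponents add under multiplication, which gives both bounds.
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{round}
Let $0\leq a_1\leq\cdots\leq a_n$ be real numbers. For $t\in[0,1)$, define $\gamma(t)=(\alpha(t),\beta(t))\in\Z^{2n}$ by
\[ \alpha_j(t)=\lfloor a_j+t\rfloor,\qquad \beta_j(t)=\#\{i<j\mid \alpha_i(t)=\alpha_j(t)\}. \]
Then $\gamma$ is a step function with finitely many values, all in $\Lambda$, and
\[ \int_0^1\gamma(t)\,dt=(a,L(a,1)). \]
\end{lemma}

\begin{proof}
We have $0\leq\alpha_1(t)\leq\cdots\leq\alpha_n(t)$, and along each run of equal values the $\beta_j(t)$ are $0,1,2,\dots$. So $\gamma(t)\in\Lambda$.

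The function $\alpha_j$ equals $\lfloor a_j\rfloor+1$ on an interval of length $\{a_j\}$ and $\lfloor a_j\rfloor$ elsewhere, so its integral is $a_j$. For $i<j$, we have $\alpha_i(t)=\alpha_j(t)$ exactly when $\{a_i+t\}<1-a_j+a_i$. As $\{a_i+t\}$ is uniformly distributed on $[0,1)$, this happens on a set of measure $(1-a_j+a_i)_+$. Summing over $i<j$ gives $\int_0^1\beta_j=L_j(a,1)$.
\end{proof}

\begin{example}
For $a=(0,\frac12,\frac54)$, the function $\gamma$ jumps at $t=\frac12$ and $t=\frac34$. The lemma reads
\[ \tfrac12(0,0,1;\,0,1,0)+\tfrac14(0,1,1;\,0,0,1)+\tfrac14(0,1,2;\,0,0,0)=(0,\tfrac12,\tfrac54;\,0,\tfrac12,\tfrac14). \]
\end{example}

\subsection{The Newton-Okounkov Body of $(\C^2)^{[n]}$}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $K$ be the closed convex hull of $\Lambda$. We show that $K\subseteq\Delta(\Oo(1))\subseteq Q\subseteq K$.

For $(p,q)\in\Lambda$, the terms of $\det(x_i^{p_j}y_i^{q_j})\in A^1$ correspond to the $n!$ arrangements of the distinct pairs $(p_j,q_j)$. The increasing arrangement gives the trailing term, so this determinant has valuation $(p,q)$. Hence $K\subseteq\Delta(\Oo(1))$.

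If $f$ is a nonzero section of $\Oo(m)$ with $m\geq1$, then $\nu(f)/m\in Q$ by Lemma \ref{divide} and Proposition \ref{spread}. Since $Q$ is closed and convex, $\Delta(\Oo(1))\subseteq Q$.

Finally, let $(a,b)\in Q$, so that $s=b-L(a,1)\in\R^n_{\geq0}$. By Lemma \ref{round}, $(a,L(a,1))\in K$. For $a'=(0,1,\dots,n-1)$ we have $\{a'\}\times\Z^n_{\geq0}\subseteq\Lambda$, and so $\{a'\}\times\R^n_{\geq0}\subseteq K$. Therefore
\[ (a,b)=\lim_{\varepsilon\to0^+}\Bigl((1-\varepsilon)\,(a,L(a,1))+\varepsilon\,(a',s/\varepsilon)\Bigr)\in K. \qedhere \]
\end{proof}

\subsection{The Coordinate Ring and Graded Semigroup}

The same rounding recovers the finer results \cite[Propositions 3.7 and 3.9, Corollary 3.10]{Ca1}. They are not needed for either theorem.

\begin{proposition}
For $r\geq1$ and $(p,q)\in\Z^{2n}$, the following are equivalent.
\begin{enumerate}
\item $(p,q)$ is a sum of $r$ elements of $\Lambda$.
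\item $(p,q)$ is the valuation of a nonzero section of $\Oo(r)$.
\item $0\leq p_1\leq\cdots\leq p_n$, $q_j\geq L_j(p,r)$ for all $j$, and $q_{j+1}\geq q_j+r$ whenever $p_j=p_{j+1}$.
\end{enumerate}
Moreover, $H^0(\Oo(r))=A^r$.
\end{proposition}

\begin{proof}
Put $s=q-L(p,r)$. If $p_j=p_{j+1}$ then $L_{j+1}(p,r)=L_j(p,r)+r$, so the last inequality in (3) says that $s_j\leq s_{j+1}$.

A product of $r$ determinants shows that (1) implies (2). Assume (2), so that $s$ is the trailing exponent of $h$ in \eqref{factor}. If $p_j=p_{j+1}$, then exchanging $y_j$ and $y_{j+1}$ preserves $g$ and $\Pi$ up to sign. It therefore preserves $h$ up to sign, so $s_j\leq s_{j+1}$. With Lemma \ref{divide} and Proposition \ref{spread}, this gives (3).

Assume (3), and apply Lemma \ref{round} to $a=p/r$. Then $\gamma$ is constant on each interval $[\frac kr,\frac{k+1}r)$, so
\[ \sum_{k=0}^{r-1}\gamma(k/r)=(p,L(p,r)). \]
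For each $j$, add $s_j$ to $\beta_j(k/r)$ for the unique $k$ such that $r$ divides $p_j+k+1$. The sum becomes $(p,q)$, and the summands stay in $\Lambda$. Indeed, if $\beta_j(k/r)$ was raised and $\alpha_j(k/r)=\alpha_{j+1}(k/r)$, then the choice of $k$ forces $p_j=p_{j+1}$, so $\beta_{j+1}(k/r)$ was raised by $s_{j+1}\geq s_j$. This proves (1).

The last claim now follows as in \cite{Ca1}. The trailing term of any nonzero section can be cancelled by a multiple of a product of $r$ determinants. The product is homogeneous, so this step raises the valuation without raising the total degree. After finitely many steps we reach zero.
\end{proof}

\section{The Hilbert Schemes of Points on Projective Toric Surfaces}\label{projsection}

Let $X$ and $D$ be as in Section \ref{toric}. To apply Proposition \ref{spread}, we need only a necessary condition on the terms of a section.

\subsection{Global Sections of Line Bundles on $X^{[n]}$}

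The following is one inclusion of \cite[Proposition 4.2]{Ca1}. We prove it for all $r\in\Z$ at once.

\begin{lemma}\label{support}
If $\x^a\y^b$ occurs in a section $f$ of $\Oo(D_n+rE)$, then $(a_j,b_j)\in P_D$ for all $j$.
\end{lemma}

\begin{proof}
Let $W\subseteq X^n$ be the set of tuples of distinct points, and let $\rho:W\to X^{[n]}$ be the natural map. The complement of $W$ has codimension two, so $\Pic W=\Pic X^n$. This group is torsion-free, because $X^n$ is a smooth projective toric variety. Since $2E=-B$ and $\rho(W)$ misses $B$, the bundle $\rho^*\Oo(E)$ is trivial.

On $W_0=W\cap(\C^2)^n$ the alternating polynomials have no common zero, and by Theorem \ref{haiman} the map to $\Proj S$ which they define is $\rho$. So $\rho^*\Oo(E)$ has a trivialization over $W_0$ in which the section $f$ pulls back to the polynomial $f$. Every unit on $W_0$ is constant, so this trivialization is the restriction of one over $W$.

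It follows that the polynomial $f$ is a section of $\rho^*\Oo(D_n)=\Oo(\sum_j\pi_j^*D)$ over $W$. It extends across codimension two to $X^n$, and so lies in $H^0(X,\Oo(D))^{\otimes n}$ by the K\"unneth formula.
\end{proof}

\subsection{The Newton-Okounkov Body of $X^{[n]}$}

\begin{proof}[Proof of Theorem \ref{projective}]
Let $f$ be a nonzero section of $\Oo(mD_n+mrE)$ with $m\geq1$, and put $(a,b)=\nu(f)/m$. By Lemma \ref{divide}, $a_1\leq\cdots\leq a_n$. Fix $j$. Proposition \ref{spread} gives two terms of $f$ whose exponents on $(x_j,y_j)$ are $m(a_j,\beta)$ and $m(a_j,\beta')$, with
\[ \beta\leq b_j-L_j(a,r),\qquad \beta'\geq b_j+U_j(a,r). \]
By Lemma \ref{support}, both exponents lie in $P_{mD}=mP_D$. Hence $0\leq a_j\leq c$ and
\[ \ell(a_j)+L_j(a,r)\leq b_j\leq u(a_j)-U_j(a,r). \]
By \eqref{max}, these are the inequalities in the theorem. They define a closed convex set, since $\ell$ is convex and $u$ is concave, so they hold on all of $\Delta(D_n+rE)$.
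\end{proof}

\begin{remark}
Written out one ray of the fan at a time, the inequalities are linear jointly in $a$, $b$, $r$ and the coefficients of $D$. They therefore hold on the global Newton-Okounkov body of \cite{LM}. So Theorem \ref{projective} also holds if the body of a class that is not big is defined as a fiber of the global body.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFN}
A. Braverman, M. Finkelberg, H. Nakajima,
\textit{Line bundles on Coulomb branches}.
arXiv:1805.11826.

\bibitem{Ca1}
I. Cavey,
\textit{Effective divisors and Newton-Okounkov bodies of Hilbert schemes of points on toric surfaces}.
arXiv:2203.02843.

\bibitem{Ca2}
I. Cavey,
\textit{Verlinde series for Hirzebruch surfaces}.
arXiv:2405.00206.

\bibitem{CGOT}
I. Cavey, E. Gorsky, A. Oblomkov, J. P. Turner,
\textit{Newton-Okounkov bodies for nested Hilbert schemes}.
arXiv:2510.07420.

\bibitem{Fo1}
J. Fogarty,
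\textit{Algebraic families on an algebraic surface}.
Amer. J. Math. 90 (1968), 511--521.

\bibitem{Fo2}
J. Fogarty,
\textit{Algebraic families on an algebraic surface II: the Picard scheme of the punctual Hilbert scheme}.
Amer. J. Math. 95 (1973), 660--687.

\bibitem{Fu}
W. Fulton,
\textit{Introduction to Toric Varieties}.
Ann. of Math. Studies 131, Princeton Univ. Press, 1993.

\bibitem{Ha1}
M. Haiman,
\textit{$t,q$-Catalan numbers and the Hilbert scheme}.
Discrete Math. 193 (1998), 201--224.

\bibitem{Ha2}
M. Haiman,
\textit{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}.
J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem{KK}
K. Kaveh, A. Khovanskii,
\textit{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}.
Ann. of Math. (2) 176 (2012), 925--978.

\bibitem{LP}
T. Lam, A. Postnikov,
\textit{Alcoved polytopes I}.
Discrete Comput. Geom. 38 (2007), 453--478.

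\bibitem{LM}
R. Lazarsfeld, M. Musta\c{t}\u{a},
\textit{Convex bodies associated to linear series}.
Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 783--835.

\bibitem{We}
A. Weekes,
\textit{Generators for Coulomb branches of quiver gauge theories}.
arXiv:1903.07734.

\end{thebibliography}
\end{document}
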